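\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{hyperref}
\usepackage{xspace}

\newcommand{\diam}{\mathrm{diam}}
\newcommand{\kdoat}{\textsc{$k$-doat}\xspace}

\title{Diameter-Reducing Shortcuts in Paths and Trees:\\
A Short Proof of the Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The \emph{$k$-Diameter-Optimally Augmenting Tree Problem} asks for $k$ new
edges that make the diameter of an $n$-vertex tree as small as possible. Edge
costs come from a metric that can only be accessed through an oracle. Bilò,
Gualà, Leucci, and Pepè Sciarria [JCSS 2025] separated trees from paths. On
trees, an approximation ratio below $10/9$ takes $\Omega(n^2)$ queries for
$3\le k=o(n)$. On paths, and on trees with few leaves, a ratio of
$1+\varepsilon$ takes linear time for $k=o(\sqrt{\log n})$.

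We give short, self-contained proofs of stronger versions of both statements.
The lower bound uses a single explicit metric construction for all $k$, and
raises $10/9$ to $4/3$. The algorithm is one traversal of the tree followed by
exhaustive search. It needs no clustering subroutine and no dynamic trees, and
it runs in linear time for $k=o(\log n/\log\log n)$.
\end{abstract}

\keywords{Tree diameter augmentation \and Query lower bounds \and
Approximation schemes \and Linear-time algorithms}

\section{Introduction}

An instance of the metric \emph{$k$-Diameter-Optimally Augmenting Tree Problem}
(metric \kdoat) is a tree $T$ on $n\ge 2$ vertices together with symmetric,
non-negative costs $c(u,v)$ that obey the triangle inequality, where
$c(v,v)=0$. An oracle reveals the cost of any one pair in constant time. A
\emph{shortcut} is a pair of distinct vertices that is not an edge of $T$, and
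a \emph{solution} is a set $S$ of at most $k$ shortcuts.\footnote{Asking for
exactly $k$ shortcuts makes no difference, since extra edges never increase a
distance.} Each edge $(u,v)$ of $T+S$ has cost $c(u,v)$. We write $d_G(u,v)$
for the distance between $u$ and $v$ in a graph $G$, and $\diam(G)$ for the
largest distance between two vertices. The task is to minimize $\diam(T+S)$.
We denote an optimal solution by $S^*$ and its diameter by $D^*$. By the
triangle inequality, every solution $S$ satisfies
\begin{equation}\label{eq:metric}
  c(u,v)\le d_{T+S}(u,v) \qquad\text{for all } u,v\in V(T).
\end{equation}

The study of the case $k=1$ was started by Große \emph{et al.}~\cite{Grosse}.
An optimal shortcut can be found in $O(n\log n)$ time, as shown by
Wang~\cite{Wang} for paths and by Bilò~\cite{Bilo} for trees. Bilò also
obtained a ratio of $1+\varepsilon$ in
$O(n+\varepsilon^{-1}\log\varepsilon^{-1})$ time.

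Larger values of $k$ were considered by Bilò, Gualà, Leucci, and Pepè
Sciarria~\cite{BGLP}. Their main result is a dichotomy between trees and paths,
made up of the following two statements (Theorems~1 and~4 of the arXiv
version).
\begin{enumerate}[(A)]
\item For $3\le k=o(n)$, a ratio $\sigma<10/9$ cannot be achieved on all trees
with $o(n^2)$ queries.
\item For constant $\varepsilon>0$ and $k=o(\sqrt{\log n})$, a ratio of
$1+\varepsilon$ can be achieved in $O(n)$ time on trees with
$\lambda=O\big(n^{1/(2k+2)^2}\big)$ leaves.
\end{enumerate}

\paragraph*{Our results.}
We give simpler proofs of (A) and (B), and both statements become stronger.

We prove (A) for all $\sigma<4/3$ and $3\le k<n/6$ (Theorem~\ref{thm:lb}). The
idea of hiding one cheap pair between the leaves of two stars, and the
adversary argument that goes with it, are taken from~\cite{BGLP}. There, the
costs are shortest-path distances in a graph consisting of four stars, three
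connecting paths, and five families of further edges. One must then show that
the hidden pair affects no other distance, and modify the construction for
$k>3$. Our costs are given by a formula, so the first issue does not arise, and
all values of $k$ are handled together. A count of connected components shows
that every good solution contains the hidden pair.

We prove (B) for $k=o(\log n/\log\log n)$ and
$\lambda=O\big(n^{1/(3k+3)}\big)$ (Theorem~\ref{thm:apx} and
Corollary~\ref{cor:linear}). As in~\cite{Bilo,BGLP}, we restrict the shortcuts
to a small set of representative vertices, and we bound the resulting error by
the rounding argument of~\cite{BGLP}. The saving lies in finding and using the
representatives. In~\cite{BGLP} they are chosen by the farthest-first rule of
Gonzalez~\cite{Gonzalez} and analyzed by a packing argument. To run that rule
in linear time, the tree is made binary and stored in a data structure that
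combines a link-cut tree, two top trees, and oracles for lowest common
ancestors and level ancestors. The same structure evaluates the candidate
solutions. We instead use the fact that the \emph{total} cost of $T$ is at most
$(\lambda+3k)D^*$. This tells us in advance how far apart the representatives
may be, so one traversal finds them. Their number does not depend on $n$, and
the Floyd--Warshall algorithm is fast enough to evaluate the candidates.

\paragraph*{Other related work.}
The data structure of~\cite{BGLP} has two further applications: a fast
$4$-approximation algorithm, and an $O(nk\log n)$-time algorithm for the
diameter of a graph with $n+k-1$ edges. We neither use nor reprove these.

Ahn \emph{et al.}~\cite{Ahn} recently bounded the total length of a continuous
metric graph in terms of its radius or diameter, its number of leaves, and its
cyclomatic number. Our Lemma~\ref{lemma:length} is a discrete counterpart of
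their Theorem~1, and it counts the leaves of a shortest-path tree in the same
way.

On general graphs, adding $k$ edges so as to minimize the diameter is
$\mathsf{NP}$-hard~\cite{Schoone}. Approximation algorithms for that setting
appear in~\cite{BGP,Frati,Li}.

\paragraph*{Paper organization.}
Section~\ref{sec:lb} proves the lower bound and Section~\ref{sec:apx} gives the
approximation algorithm. The two sections are independent. The only outside
result we use is that the Floyd--Warshall algorithm~\cite{Floyd} computes all
distances in an $h$-vertex graph with non-negative costs in $O(h^3)$ time.

\section{Lower Bound}\label{sec:lb}

In this section we fix $3\le k<n/6$ and build a family of instances that share
the same $n$-vertex tree $T$.

The vertices of $T$ are a hub $r$ and two disjoint \emph{sides} $V_1$ and
$V_2$. Side $V_i$ is the disjoint union of $\{x_i\}$, $L_i$, and $Z_i$. The
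sets $Z_1$ and $Z_2$ are non-empty and $|Z_1|+|Z_2|=k-1$, which is possible
because $k\ge3$. The remaining $n-k-2$ vertices are split as evenly as possible
between $L_1$ and $L_2$, so that
\begin{equation}\label{eq:size}
  |L_i|\ \ge\ (n-k-3)/2\ \ge\ (n-2k)/2\ >\ n/3\ >\ 2k .
\end{equation}
The edges of $T$ join $x_i$ to every vertex of $L_i$, and $r$ to every vertex
of $\{x_1,x_2\}\cup Z_1\cup Z_2$.

Let $L=L_1\cup L_2$, and give each vertex other than $r$ a weight:
\[
  w=0 \text{ on } L, \qquad w(x_1)=w(x_2)=1, \qquad
  w=2 \text{ on } Z_1\cup Z_2 .
\]
There is one cost function $c_e$ for each \emph{hidden pair}
$e\in L_1\times L_2$, and one for $e=\bot$, meaning that no pair is hidden.
Pairs are regarded as unordered. We set $c_e(r,v)=4$ for all $v\neq r$ and, for
distinct $u,v\neq r$,
\begin{equation}\label{eq:cost}
  c_e(u,v)\ =\ w(u)+w(v)+2\chi(u,v)+2s_e(u,v).
\end{equation}
Here $\chi(u,v)$ is $1$ if $u$ and $v$ lie on different sides, and $0$
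otherwise. The \emph{surcharge} $s_e(u,v)$ is $1$ if $u,v\in L$ and
$(u,v)\neq e$, and $0$ otherwise. Thus distinct vertices have a cost in
$\{1,\dots,6\}$, and $c_e$ agrees with $c_\bot$ on every pair other than $e$.

\begin{lemma}\label{lemma:lb}
For every $e\in(L_1\times L_2)\cup\{\bot\}$, the instance
$\langle T,c_e\rangle$ has the following properties:
\begin{enumerate}[(i)]
\item $c_e$ obeys the triangle inequality;
\item if $e\ne\bot$, then $D^*\le 6$;
\item if a solution $S$ has $\diam(T+S)<8$, then $e\neq\bot$ and $e\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), a triangle containing $r$ has costs $4$, $4$, and at most $6$. For
distinct $u,y,v\neq r$, we have $\chi(u,v)\le\chi(u,y)+\chi(y,v)$, so by
\eqref{eq:cost} it suffices to check that
\[
  s_e(u,v)\ \le\ w(y)+s_e(u,y)+s_e(y,v).
\]
We may assume $u,v\in L$. If $y\notin L$, then $w(y)\ge1$. If $y\in L$, then at
least one of $(u,y)$ and $(y,v)$ differs from $e$ and has surcharge $1$.

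For (ii), let $e=(a_1,a_2)$. Take $e$ together with the $k-1$ shortcuts
$(a_i,z)$, where $i\in\{1,2\}$ and $z\in Z_i$. All of them cost $2$, while the
tree edges between $x_i$ and $L_i$ cost $1$. Hence every vertex of $V_i$ is
within distance $2$ of $a_i$, and any two vertices other than $r$ are within
distance $6$. The hub is within distance $5$ of every vertex already in $T$.

For (iii), write $d=d_{T+S}$. By \eqref{eq:size}, some $\ell_i\in L_i$ is not
an endvertex of any shortcut in $S$. Its only neighbor is $x_i$, so
\eqref{eq:metric} gives
\begin{equation}\label{eq:leaf}
  d(\ell_i,v)\ \ge\ 1+c_e(x_i,v)\qquad\text{for all } v\neq\ell_i .
\end{equation}
Call the vertices of $Z_i\cup\{\ell_i\}$ the \emph{terminals} of side $i$.

We first count the shortcuts inside each side. A vertex $v\notin V_i$ has
$c_e(x_i,v)\ge3$, and $c_e(z,v)\ge4$ for all $z\in Z_i$. By \eqref{eq:leaf} and
\eqref{eq:metric}, it is at distance at least $4$ from every terminal of side
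$i$. As $\diam(T+S)<8$, shortest paths between these terminals stay inside
$V_i$. The $|Z_i|+1$ terminals lie in distinct components of the forest that
$T$ induces on $V_i$, so $S$ has at least $|Z_i|$ shortcuts inside $V_i$. This
accounts for $k-1$ shortcuts, and leaves at most one between the sides.

A path from $V_1$ to $V_2$ through $r$ costs at least $8$, and no tree edge
joins the sides. Therefore $S$ has exactly one shortcut
$(u_1,u_2)\in V_1\times V_2$, and every shortest path from $V_1$ to $V_2$ uses
it.

Next, side $i$ has a terminal $t_i$ with $d(t_i,u_i)\ge 2+w(u_i)$. Indeed, if
$u_i\notin Z_i$, then any $t_i\in Z_i$ will do, by \eqref{eq:metric}. If
$u_i\in Z_i$, then $d(\ell_i,u_i)\ge4$ by \eqref{eq:leaf}, and we take
$t_i=\ell_i$. It follows that
\begin{align*}
  8\ >\ d(t_1,t_2)\ &=\ d(t_1,u_1)+c_e(u_1,u_2)+d(u_2,t_2)\\
   &\ge\ 6+2\big(w(u_1)+w(u_2)+s_e(u_1,u_2)\big).
\end{align*}
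The three terms in parentheses are non-negative integers, so all of them are
$0$. Thus $(u_1,u_2)$ is a pair of vertices of $L$ without surcharge, which
means that it is the hidden pair. \qed
\end{proof}

The lemma leaves an algorithm no choice but to find the hidden pair. The next
theorem, with $\rho=1$, implies (A).

\begin{theorem}\label{thm:lb}
Let $3\le k<n/6$ and $\sigma<4/3$. Suppose that, on every $n$-vertex instance
of metric \kdoat, an algorithm makes at most $q$ queries and returns a
$\sigma$-approximate solution with probability at least $\rho$. Then
$q\ge \rho n^2/9-k$.
\end{theorem}
\begin{proof}
Fix the random choices of the algorithm, if any, and run it on
$\langle T,c_\bot\rangle$. At most $q+k$ pairs are queried or returned. If
$e\in L_1\times L_2$ is not among them, then the run on $\langle T,c_e\rangle$
is identical and returns a solution that misses $e$. By Lemma~\ref{lemma:lb},
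this solution has diameter at least $8>\sigma D^*$. So the algorithm succeeds
on $\langle T,c_e\rangle$ for at most $q+k$ pairs $e\in L_1\times L_2$.
Averaging over the random choices and using \eqref{eq:size}, we get
$q+k\ge\rho|L_1||L_2|\ge\rho n^2/9$. \qed
\end{proof}

The decision problem is hard as well. By Lemma~\ref{lemma:lb}, we have
$D^*\ge8$ for $c_\bot$ and $D^*\le6$ for every other $c_e$. A deterministic
algorithm that tells these cases apart must query all of $L_1\times L_2$ when
run on $\langle T,c_\bot\rangle$.

\section{Linear-time approximation algorithm}\label{sec:apx}

In this section $k\ge1$ is arbitrary, $T$ has $\lambda$ leaves, and, without
loss of generality, $0<\varepsilon\le1$. Let $W$ be the total cost of the edges
of $T$, and set
\[
  N=\frac{(4k+2)(\lambda+3k)}{\varepsilon},\qquad
  \delta=\frac{W}{N},\qquad
  \eta=N+2\lambda .
\]

\subsubsection{The algorithm}
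There are two steps.
\begin{enumerate}
\item Root $T$ at a leaf and mark the root. Visit the other vertices from the
top down. When visiting $v$, let $p(v)$ be its nearest marked proper ancestor,
and mark $v$ if its degree is not $2$ or if $d_T(p(v),v)>\delta$. Let $T'$ be
the tree on the marked vertices that has, for each marked $v$ other than the
root, an edge $(p(v),v)$ of cost $d_T(p(v),v)$.
\item For every set $S$ of at most $k$ shortcuts of $T$ with marked
endvertices, compute $\diam(T'+S)$ with the Floyd--Warshall algorithm. Here
shortcuts keep their cost under $c$, and among parallel edges only the cheapest
matters. Return a set $S'$ that minimizes this value.
\end{enumerate}

\subsubsection{The analysis}
One lemma is needed, to show that the spacing $\delta$ is small compared with
$D^*$.

\begin{lemma}\label{lemma:length}
$W\le(\lambda+3k)D^*$.
\end{lemma}
\begin{proof}
Let $H$ be a shortest-path tree of $T+S^*$ from an arbitrary root. Since
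$T+S^*$ has at most $n-1+k$ edges, at most $k$ edges of $T$ are missing from
$H$. By \eqref{eq:metric}, each of them costs at most $D^*$. Every leaf of $H$
is a leaf of $T$ or an endvertex of a missing edge. Hence $H$ is a union of at
most $\lambda+2k$ root-to-leaf paths, each of cost at most $D^*$. These paths
and the missing edges together cover $T$. \qed
\end{proof}

\begin{theorem}\label{thm:apx}
The algorithm returns a $(1+\varepsilon)$-approximate solution of metric \kdoat
in $O(n+\eta^{2k+3})$ time, where $\eta=O\big(k(\lambda+k)/\varepsilon\big)$.
\end{theorem}
\begin{proof}
All unmarked vertices have degree $2$, so $T$ arises from $T'$ by replacing
each edge with a path of the same cost. In particular, $T'$ has total cost $W$.

We start with the running time. Step~1 takes $O(n)$ time, because $p(v)$ and
$d_T(p(v),v)$ are obtained in constant time from the parent of $v$. Fewer than
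$2\lambda$ vertices have a degree other than $2$. Each further marked vertex
$v$ contributes an edge $(p(v),v)$ of cost more than $W/N$ to $T'$, so there
are at most $N$ of them. Thus $T'$ has at most $\eta$ vertices. Step~2 can run
through the at most $\eta^{2k}$ sequences of $k$ pairs of marked vertices,
ignore the pairs that are not shortcuts, and spend $O(\eta^3)$ time on each
sequence.

We turn to the approximation ratio. Let $\phi(v)=v$ if $v$ is marked, and
$\phi(v)=p(v)$ otherwise. Then $d_T(v,\phi(v))\le\delta$ for all $v$. For each
set $S$ considered in Step~2, the distances between marked vertices are the
same in $T'+S$ and in $T+S$. Consequently,
\begin{equation}\label{eq:sandwich}
  \diam(T'+S)\ \le\ \diam(T+S)\ \le\ \diam(T'+S)+2\delta .
\end{equation}

Let $R$ consist of the pairs $(\phi(u),\phi(v))$ with $(u,v)\in S^*$, leaving
out loops and edges of $T$. The set $R$ is considered in Step~2. For each
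$(u,v)\in S^*$, whether or not its image was left out, the triangle inequality
gives
\[
  d_{T+R}(u,v)\ \le\ c(\phi(u),\phi(v))+2\delta\ \le\ c(u,v)+4\delta .
\]
A simple shortest path of $T+S^*$ uses at most $k$ shortcuts, and so
$\diam(T+R)\le D^*+4k\delta$. By \eqref{eq:sandwich}, the choice of $S'$, and
Lemma~\ref{lemma:length},
\begin{align*}
  \diam(T+S')\ &\le\ \diam(T'+S')+2\delta\ \le\ \diam(T'+R)+2\delta\\
  &\le\ D^*+(4k+2)\delta\ =\ D^*+\frac{\varepsilon W}{\lambda+3k}
  \ \le\ (1+\varepsilon)D^*,
\end{align*}
as required. \qed
\end{proof}

\begin{corollary}\label{cor:linear}
If $\varepsilon$ is a constant, $k=o(\log n/\log\log n)$, and
$\lambda=O\big(n^{1/(3k+3)}\big)$, then a $(1+\varepsilon)$-approximate
solution of metric \kdoat can be found in $O(n)$ time.
\end{corollary}
\begin{proof}
We have $\eta\le Ck^2n^{1/(3k+3)}$ for some constant $C$. Since
$\frac{2k+3}{3k+3}\le\frac56$ and $k\log(k+1)=o(\log n)$, it follows that
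$\eta^{2k+3}\le(Ck^2)^{2k+3}\,n^{5/6}=n^{5/6+o(1)}$. \qed
\end{proof}

As $3k+3\le(2k+2)^2$ and $\sqrt{\log n}=o(\log n/\log\log n)$, the corollary
implies (B). Together with Theorem~\ref{thm:lb}, this proves the dichotomy.

\end{document}
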